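\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Hn}{\mathcal H_n}
\newcommand{\Or}{\mathrm O}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\title[Multiplicity of CMC tori in spheres]{Multiplicity of constant mean curvature tori\\ in Euclidean spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count embedded hypersurfaces of $\Sp^{j+k+1}$ with constant mean curvature (CMC) that are diffeomorphic to $\Sp^j\times\Sp^k$. For $j\ge3$, the number of non congruent branches issuing from the $n$-th degenerate Clifford tube around $\Sp^j$ grows faster than every power of $n$. For $j+k\ge3$, examples other than the Clifford tori exist for every mean curvature $H>0$ outside an explicit compact interval, and their number grows at least linearly in $H$.
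\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Embedded CMC tori}
Fix integers $j,k\ge1$ and set $m=j+k$. By a \emph{CMC torus} we mean an embedded hypersurface of $\Sp^{m+1}$, diffeomorphic to $\Sp^j\times\Sp^k$, whose principal curvatures have constant average $H$. The basic examples are the Clifford tori $C_r=\Sp^j(r)\times\Sp^k(\sqrt{1-r^2})$. Let $\mathfrak N(H)$ be the number of congruence classes of CMC tori with mean curvature $\pm H$ that are not congruent to a Clifford torus.

For $j=1$, Perdomo \cite{Pe} found a rotational example for each integer $n\ge2$ such that $H$ lies between $\cot(\pi/n)$ and $(n^2-2)\sqrt{m-1}/(m\sqrt{n^2-1})$. In $\Sp^3$ there are no other non Clifford examples, by the theorems of Brendle \cite{Br} and of Andrews and Li \cite{AL}. Thus $\mathfrak N(H)\sim(\pi-2)H$ when $m=2$.

For general $j$ and $k$, Al\'\i as and Piccione \cite{AP} proved that non Clifford CMC tori accumulate at $C_{r_n}$, where
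\[
r_n=\sqrt{\frac{(n-1)(n+j)}{k+(n-1)(n+j)}},\qquad n\ge2.
\]
The same holds at a second sequence of instants, and the Clifford family is locally rigid elsewhere. Our $r_n$ is their $r^{m,j}_{n+1}$. Their second sequence arises by exchanging $j$ and $k$, so it needs no separate treatment. Bettiol and Piccione \cite{BP} extended the existence of bifurcation to cohomogeneity one manifolds and showed that it occurs with part of the symmetry preserved; see also \cite{BPS}. These results do not count the branches, and they only concern mean curvatures near a discrete set.

\subsection{Multiplicity of branches and of tori}
A \emph{branch at $r_n$} is a real analytic path $\Sigma_s$, $0\le s<s_0$, of CMC tori such that $\Sigma_0=C_{r_n}$ and no $\Sigma_s$ with $s>0$ is congruent to a Clifford torus. Two branches are \emph{distinct} if, apart from $\Sigma_0$, no member of one is congruent to a member of the other. Let $\mathfrak b_n$ be the supremum of the sizes of finite families of pairwise distinct branches at $r_n$.

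\begin{thmA}
Let $j,k\ge1$ be fixed.
\begin{itemize}
\item[(a)] For all $n\ge2$ one has $\mathfrak b_n\ge1$. Up to congruence, every CMC torus sufficiently $C^{2,\alpha}$-close to $C_{r_n}$ is invariant by $\Or(k+1)$, and by $\{\pm I\}\times\Or(k+1)$ if $n$ is even.
\item[(b)] If $j=2$, then $\mathfrak b_n\ge n/13$ for all large $n$.
\item[(c)] If $j\ge3$, then $\mathfrak b_n/n^p\to\infty$ for every $p$. Moreover, there is $c>0$ such that for large odd $n$
\[
\mathfrak b_n\ge\exp\Big(c\,\big(\sqrt n/\log n\big)^{\lfloor(j-1)/2\rfloor}\Big).
\]
For even $n$, the growth is superpolynomial already for branches whose members have symmetry group exactly $\{\pm I\}\times\Or(k+1)$, the smallest allowed by \textup{(a)}.
\end{itemize}
\end{thmA}

The branches that we construct in (c) at a given $r_n$ share an interval of mean curvatures. Hence, in contrast with $\Sp^3$, \emph{$\mathfrak N(H)$ has no polynomial upper bound as $H\to\infty$ when $\max\{j,k\}\ge3$}.

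The second result prescribes the mean curvature. When $m\ge3$, its hypothesis $k\ge2$ can always be arranged by exchanging the factors.

\begin{thmB}
Let $j\ge1$ and $k\ge2$.
\begin{itemize}
\item[(a)] For each integer $N\ge2$ and each $H$ with $mH\ge3k\sqrt{2N(2N+j)}$, there is a non Clifford CMC torus with mean curvature $H$, invariant by $\Or(j+1)\times\Or(k)$, whose profile curve has exactly $N$ bulges. Different values of $N$ give non congruent tori. In particular,
\[
\mathfrak N(H)\ge\frac{mH}{6k}-\frac j4-2\qquad\text{for every }H>0.
\]
\item[(b)] For each $H$ with $0<mH<2\sqrt{k/(j+2)}$, there is a non Clifford CMC torus with mean curvature $H$, invariant by $\Or(j)\times\Or(k+1)$.
\end{itemize}
\end{thmB}

The range in (b) is the whole interval between $0$ and the mean curvature of $C_{r_2}$. For $j=1$ it is the case $n=2$ of Perdomo's theorem. One would like to have $\mathfrak N(H)\ge1$ for all $H$ when $m\ge3$, and we do not prove this. Theorem B leaves out $H=0$ and the values with $2\sqrt{k/(j+2)}\le mH<6k\sqrt{j+4}$. We also do not know whether $\mathfrak b_n$ is superpolynomial when $j=2$.

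Theorem A comes from counting the critical orbits of a polynomial on the spherical harmonics of degree $n$. For odd $n$ the polynomial is quartic, and it decouples on a large space of monomials, as in the anti-continuum limit of MacKay and Aubry \cite{MA}. For even $n$ it is cubic. There we apply the usual reduction for multi-peak solutions to sums of zonal harmonics, whose interaction oscillates at scale $1/n$. The dihedral solutions used for $j=2$ are familiar in $\Or(3)$-equivariant bifurcation \cite{IG,Ma}.

Theorem B is proved by shooting, in the equivariant setting of Hsiang \cite{Hs}. The closest results are those of Cheng, Lai and Wei on $\lambda$-hypersurfaces of Euclidean space, which is the formal limit $k\to\infty$ of our problem. Part (b) is the spherical counterpart of \cite{CLW1} and uses the same shooting parameter. The non convex example of \cite{CLW2} is analogous to the case $N=2$ of part (a). Finite chains of bulges also occur in the gluing construction of Butscher and Mazzeo \cite{BM}. Firester and Tsiamis \cite{FT} construct CMC hypersurfaces of spheres for every $H\ge0$; in our symmetry class, theirs are Clifford tori or products of three spheres.

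The paper has three parts. Section~\ref{sec:setup} reduces the bifurcation problem to finite dimensions. Section~\ref{sec:count} counts critical orbits and ends with the proof of Theorem A. Section~\ref{sec:ode}, which is independent of the other two, proves Theorem B.

\section{A finite dimensional setup for the bifurcation problem}\label{sec:setup}

Integrals over $\Sp^j$ refer to the invariant probability measure. We write $\mathcal H_\ell$ for the space of spherical harmonics of degree $\ell$, with its $L^2$-norm $|\cdot|$, and we set $\lambda_\ell=\ell(\ell+j-1)$ and $h=mH$.

\subsection{Symmetry of nearby tori}
The \emph{graph} of $u:\Sp^j\times\Sp^k\to\left]0,\pi/2\right[$ is the hypersurface formed by the points $(\cos u\cdot p,\sin u\cdot q)$. Put
\begin{equation}\label{eq:aAg}
a(u)=\cos^ju\,\sin^ku,\qquad A(u)=\int_0^ua,\qquad g=a'/a=k\cot u-j\tan u.
\end{equation}
The graph of a constant $u_0$ is a Clifford torus with $h=g(u_0)$. Its Jacobi operator is
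\[
-\frac{\Delta_p+j}{\cos^2u_0}-\frac{\Delta_q+k}{\sin^2u_0}.
\]
When $\cos u_0=r_n$, the kernel is $\mathcal K\oplus\Hn$. Here $\mathcal K$ consists of the bilinear functions of $(p,q)$, which are the normal components of Killing fields \cite[Section 4]{AP}.

\begin{prop}\label{prop:sym}
Every CMC torus close to $C_{r_n}$ is congruent to the graph of a function of $p$ alone, and this function is even if $n$ is even.
\end{prop}
\begin{proof}
Given $\Sigma$ near $C_{r_n}$, assign to each $\gamma\in\Or(m+2)$ near $I$ the $\mathcal K$-component of the function whose graph is $\gamma\Sigma$. For $\Sigma=C_{r_n}$ this map vanishes at $I$ and is a submersion there. For nearby $\Sigma$ it therefore has a zero near $I$.

So we may assume that $\Sigma$ is the graph of $\arccos r_n+\phi+w$, with $\phi\in\Hn$ and $w\perp\mathcal K\oplus\Hn$ both small. Project the CMC equation onto $(\mathcal K\oplus\Hn)^\perp$. By the implicit function theorem, the projected equation determines $w$ uniquely from $\phi$ and $h$. It is $\Or(j+1)\times\Or(k+1)$-equivariant, so $w$ has all the symmetries of $\phi$.
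\end{proof}

From now on $u$ depends only on $p$.

\begin{lem}\label{lem:cong}
Let $u,\tilde u$ be $C^1$-close to $\arccos r_n$. Any isometry carrying the graph of $u$ to the graph of $\tilde u$ belongs to $\Or(j+1)\times\Or(k+1)$. The graph of $u$ is congruent to a Clifford torus only if $u$ is constant.
\end{lem}
\begin{proof}
Consider the average over the hypersurface of the matrix $XX^t$, where $X$ is the position vector. For $C_r$ it equals $r^2/(j+1)$ on $\R^{j+1}$ and $(1-r^2)/(k+1)$ on $\R^{k+1}$. For $r=r_n$ the second number is the smaller, since $r_n^2\ge(j+2)/(m+2)$. By $\Or(k+1)$-invariance and continuity, $\R^{k+1}$ is then the lowest eigenspace for both graphs. This gives the first claim. If the graph is a rotated Clifford torus, its two factors span the two eigenspaces, and so $u$ is constant.
\end{proof}

\subsection{The reduced functional}
The graph of $u$ has mean curvature $h/m$ exactly when $u$ is a critical point of
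\[
\int_{\Sp^j}\Big(a(u)\sqrt{1+|\nabla u|^2/\cos^2u}-hA(u)\Big).
\]
Define $u_0$ by $g(u_0)=h$, and use $\lambda=j+k\cot^2u_0$ as parameter. Then $C_{r_n}$ corresponds to $\lambda=\lambda_n$. Divide the functional by $a(u_0)$ and take $v=\int_{u_0}^u\sqrt{a(y)/a(u_0)}\,\sec y\,\mathrm dy$ as unknown. Up to a constant and terms of order at least five, the functional becomes
\[
\int_{\Sp^j}\Big(\tfrac12|\nabla v|^2-\tfrac\lambda2v^2+\tfrac{U_3}6v^3+\tfrac{U_4}{24}v^4-\tfrac18|\nabla v|^4\Big),
\]
where $U_i$ is the $i$-th derivative of $U=(a-hA)/a(u_0)$ with respect to $v$ at $0$. With $\rho=\tan u_0$, the chain rule gives
\[
U_3=\cos^3u_0\big[g''+g'(g/2-3\rho)\big]_{u=u_0}
=\frac{\cos u_0}{2\rho^3}\big[k(4-k)+6k\rho^2+j(j+2)\rho^4\big].
\]
In particular, $U_3\ne0$ for large $\lambda$, whatever $k$ is.

As $\lambda\to\infty$, rescale $u$ and $v$ by $\rho$ and write $y=u/\rho$. Then $U$ converges smoothly to $y^k-\frac k{k+1}y^{k+1}$, and $\rho\,\mathrm d/\mathrm dv$ converges to $y^{-k/2}\mathrm d/\mathrm dy$. Since $\lambda\rho^2\to k$, we obtain
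\begin{equation}\label{eq:U}
\frac{U_3^2}{\lambda^3}\longrightarrow\frac{(4-k)^2}{4k},\qquad
\frac{U_4}{\lambda^2}\longrightarrow\frac{k^2+4k-24}{4k}.
\end{equation}

Lyapunov--Schmidt reduction at $\lambda_n$ identifies the small solutions $v=\phi+w$, with $\phi\in\Hn$ and $w\perp\Hn$, with the critical points in $\phi$ of an analytic $\Or(j+1)$-invariant function
\[
\Phi(\phi,\lambda)=\tfrac12(\lambda_n-\lambda)|\phi|^2+\tfrac{U_3}6\textstyle\int\phi^3+O(|\phi|^4).
\]
If $n$ is odd, then $\Phi$ is even in $\phi$, and $w=-\frac{U_3}2(-\Delta-\lambda)^{-1}\phi^2+O(|\phi|^3)$. Using $|\nabla\phi|^2=(\frac12\Delta+\lambda_n)\phi^2$, we find that the quartic part of $\Phi(\cdot,\lambda_n)$ is
\begin{equation}\label{eq:Q}
Q(\phi)=\langle M(-\Delta)\phi^2,\phi^2\rangle,\qquad
M(s)=\frac{U_4}{24}-\frac{(2\lambda_n-s)^2}{32}-\frac{U_3^2}{8(s-\lambda_n)}.
\end{equation}

\subsection{Persistent critical points}
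Let $j\ge2$ and let $n$ be large. For odd $n$, let $\sigma$ be the sign of $k^2-8k+1$, which vanishes for no integer $k$. For even $n$, let $e$ be the unit zonal harmonic that is positive at its pole. We have $\int e^3>0$ by \eqref{eq:Dougall} below, and we put $\kappa=-2/(U_3\int e^3)$, with $U_3$ taken at $\lambda_n$. Define
\[
\Psi_t(\zeta)=\begin{cases}
-\sigma t^{-4}\,\Phi(t\zeta,\lambda_n+\sigma t^2),&n\text{ odd},\\
\kappa^{-2}t^{-3}\,\Phi(\kappa t\zeta,\lambda_n-t),&n\text{ even}.
\end{cases}
\]
This extends analytically to $t=0$, where it equals respectively
\[
\Psi_0(\zeta)=\tfrac12|\zeta|^2-\sigma Q(\zeta),\qquad
\Psi_0(\zeta)=\tfrac12|\zeta|^2-\tfrac13\textstyle\int\zeta^3\big/\int e^3.
\]
Call $\zeta\ne0$ \emph{persistent} if it is a limit of critical points of $\Psi_{t_i}$ for some sequence $t_i\to0^+$. A nonzero nondegenerate critical point of the restriction of $\Psi_0$ to the fixed space of a subgroup of $\Or(j+1)$ is persistent, by the implicit function theorem and symmetric criticality.

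\begin{lem}\label{lem:branch}
Finitely many persistent points lying in different $\Or(j+1)$-orbits give pairwise distinct branches at $r_n$, with a common interval of mean curvatures. If $n$ is even and a persistent point has stabilizer $\{\pm I\}$, then the non Clifford members of its branch have symmetry group $\{\pm I\}\times\Or(k+1)$.
\end{lem}
\begin{proof}
If $\zeta$ is persistent, then $(\zeta,0)$ lies in the closure of the semianalytic set $\{\nabla\Psi_t=0,\ t>0\}$. The curve selection lemma gives an analytic arc $(\zeta(s),t(s))$ that starts at $(\zeta,0)$ and lies in this set for $s>0$. By Lemma~\ref{lem:cong}, the corresponding graphs form a branch. The function $t(s)$ takes all small positive values.

By the same lemma, congruent members of two such branches have the same $t$, and their points $\zeta(s)$ lie in the same orbit. Orbits are compact, so this cannot happen once the arcs are shortened. Finally, the stabilizer of a point near $\zeta$ is conjugate to a subgroup of the stabilizer of $\zeta$. With Lemma~\ref{lem:cong}, this gives the last claim.
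\end{proof}

\section{On the number of bifurcating branches}\label{sec:count}

In this section $n\to\infty$, and constants do not depend on $n$. We set $D=\dim\Hn\asymp n^{j-1}$ and $\nu=(j-1)/2$.

\subsection{Odd degree}
\begin{prop}\label{prop:odd}
Let $j\ge3$ and $d=\lfloor(j+1)/2\rfloor$. For large odd $n$ there are at least $\exp\big(c(\sqrt n/\log n)^{d-1}\big)$ orbits of persistent points.
\end{prop}
\begin{proof}
Write $\R^{j+1}$ as $\mathbb C^d$ or $\mathbb C^d\oplus\R$, and put $L=\lceil\sqrt n\log n\rceil$. Let $G$ be the group generated by complex conjugation, multiplication of $\mathbb C^d$ by $e^{2\pi i/n}$, multiplication of any one of $z_2,\dots,z_d$ by $e^{2\pi i/L}$, and the reflection of the summand $\R$ if it is present.

Since $n$ is odd, every monomial of a $G$-invariant homogeneous polynomial of degree $n$ is holomorphic or antiholomorphic. Hence the fixed space of $G$ in $\Hn$ consists of the functions
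\[
\zeta=f+\bar f,\qquad f=\sum_{\alpha\in\mathcal A}x_\alpha f_\alpha,\qquad f_\alpha=z^\alpha/\|z^\alpha\|_{L^2},\qquad x_\alpha\in\R.
\]
Here $\mathcal A$ is the set of multi-indices with $|\alpha|=n$ and $\alpha_2,\dots,\alpha_d$ divisible by $L$, so $\#\mathcal A\asymp(n/L)^{d-1}$.

The functions $f^2$, $\bar f^2$ and $f\bar f$ have different weights under scalar rotations, and $f^2$ is harmonic of degree $2n$. Therefore \eqref{eq:Q} and \eqref{eq:U} give
\begin{gather*}
Q(\zeta)=\langle F(-\Delta)(f\bar f),f\bar f\rangle,\qquad F(s)=2M(\lambda_{2n})+4M(s),\\
\frac{F(0)}{\lambda_n^2}\longrightarrow\frac{k^2+4k-24}{16k}-\frac34+\frac{5(4-k)^2}{48k}=\frac{k^2-8k+1}{6k}.
\end{gather*}
On even polynomials of degree at most $2n$, the operator $F(-\Delta)$ has norm at most $n^C$. Call a quantity \emph{negligible} if it is $O(n^{-p})$ for every $p$, uniformly in the multi-indices. We show that $Q$ is diagonal up to negligible terms.

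We have
\begin{equation}\label{eq:mom}
\|z^\alpha\|_{L^2}^2=\alpha!\,\Gamma(\nu+1)/\Gamma(\nu+1+|\alpha|).
\end{equation}
Combine this with Hoeffding's bound $2^{-l}\binom li\le e^{-(2i-l)^2/(2l)}$. For $\alpha\ne\beta$ in $\mathcal A$ we get
\begin{equation}\label{eq:overlap}
\|f_\alpha\bar f_\beta\|_{L^2}^2\le n^C\prod_i2^{-\alpha_i-\beta_i}\binom{\alpha_i+\beta_i}{\alpha_i}\le n^Ce^{-L^2/(4n)},
\end{equation}
which is negligible. It remains to study $\langle F(-\Delta)\rho_\alpha,\rho_\beta\rangle$, where $\rho_\alpha=f_\alpha\bar f_\alpha\le D$.

Extend a unit speed great circle to complex times $t+is$. The squared moduli of its coordinates add up to $\cosh2s$. Hence the extension of $\rho_\alpha$ along it has modulus at most $D\cosh^n2s$. Cauchy's estimates on $|s|\le n^{-1/2}$ bound the derivatives of order $l$ along great circles by $C_lDn^{l/2}$. So $\|\Delta^p\rho_\alpha\|_\infty\le C_pDn^p$ for all $p$, and the component of $\rho_\alpha$ with eigenvalues larger than $n^{3/2}$ is negligible.

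On $[0,n^{3/2}]$ we have $F=(1+o(1))F(0)$. Thus $q_\alpha=\sigma\langle F(-\Delta)\rho_\alpha,\rho_\alpha\rangle$ satisfies $1\le q_\alpha\le n^C$. On the same interval, $F$ differs from its Taylor polynomial of degree $p$ by $O(n^{4-p/2})$. Iterating the identity
\[
\Delta(z^\alpha\bar z^\alpha)=\Big(4\sum_i\frac{\alpha_i^2}{z_i\bar z_i}-\lambda_{2|\alpha|}\Big)z^\alpha\bar z^\alpha
\]
and using \eqref{eq:mom}, we find $|\langle\Delta^p\rho_\alpha,\rho_\beta\rangle|\le(Cn)^{3p}\langle\rho_\alpha,\rho_\beta\rangle$. For $\alpha\ne\beta$ this is negligible, by \eqref{eq:overlap}. Since $p$ is arbitrary, $\langle F(-\Delta)\rho_\alpha,\rho_\beta\rangle$ is negligible too.

Thus $\Psi_0(\zeta)$ equals $\sum(x_\alpha^2-q_\alpha x_\alpha^4)$ plus a quartic form with negligible coefficients. In the variables $y_\alpha=\sqrt{2q_\alpha}\,x_\alpha$, the critical point equations are a negligible $C^1$-perturbation of $y_\alpha-y_\alpha^3=0$ on the cube $|y_\alpha|\le2$. So there is a nondegenerate solution near each nonzero point of $\{0,1\}^{\mathcal A}$.

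These $2^{\#\mathcal A}-1$ persistent points have norms at most $n^C$ and mutual distances at least $n^{-C}$. The map $\gamma\mapsto\zeta\circ\gamma$ on $\Or(j+1)$ has Lipschitz constant at most $Cn|\zeta|$. Covering $\Or(j+1)$ by polynomially many small balls, we see that each orbit contains at most $n^{C'}$ of the points. The proposition follows.
\end{proof}

\subsection{Even degree: the cubic form}
Let $n$ be even and $j\ge2$. Let $P_\ell=C^\nu_\ell/C^\nu_\ell(1)$ be the normalized Gegenbauer polynomial, and let $e_p(x)=\sqrt D\,P_n(p\cdot x)$ be the unit zonal harmonic with pole $p$. Then $\langle f,e_p\rangle=f(p)/\sqrt D$ for $f\in\Hn$. With $\Pi$ the orthogonal projection onto $\Hn$, define
\[
T(f,f')=T_ff'=\Pi(ff')\big/\textstyle\int e_p^3,\qquad T_p=T_{e_p}.
\]
Then $\nabla\Psi_0(\zeta)=\zeta-T(\zeta,\zeta)$.

Put $c_\ell=\int(P_n^2P_\ell)(p\cdot x)\,\mathrm dx$. Dougall's formula \cite[\S6.8]{AAR} states that $c_\ell=0$ unless $\ell=2i$ with $0\le i\le n$, and that, for a constant $K_\nu>0$,
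\begin{equation}\label{eq:Dougall}
c_{2i}=\frac{K_\nu\,\Gamma(n+i+2\nu)\,\Gamma(i+\nu)^2\,\Gamma(n-i+\nu)}{C_n^\nu(1)^2\,C^\nu_{2i}(1)\,\Gamma(n+i+\nu+1)\,i!^2\,(n-i)!}
\asymp\frac{n^{1-3\nu}(n-i+1)^{\nu-1}}{i+1}.
\end{equation}
For $Y\in\mathcal H_\ell$ and any spherical harmonic $Y'$, the Funk--Hecke formula gives
\begin{equation}\label{eq:FH}
\tr(\Pi Y\Pi Y'\Pi)=D^2c_\ell\langle Y,Y'\rangle.
\end{equation}
In particular, for every unit $f\in\Hn$,
\begin{equation}\label{eq:HS}
\tr T_f^2=1/(Dc_n)\asymp n.
\end{equation}

Under the stabilizer $\Or(j)$ of $p$, the space $\Hn$ splits as $V_0(p)\oplus\dots\oplus V_n(p)$, where $V_s$ is a copy of the harmonics of degree $s$ on $\Sp^{j-1}$. By Schur's lemma, $T_p$ acts on $V_s(p)$ as a scalar $\tau_s$. Set $\tau_s=0$ for $s>n$.

\begin{lem}\label{lem:rec}
One has $\tau_0=1$, $\tau_1=\frac12$ and, for $1\le s\le n$,
\begin{equation}\label{eq:rec}
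\beta_s^+\tau_{s+1}+\beta_s^-\tau_{s-1}=\big(\beta_s^++\beta_s^--\lambda_n/2\big)\tau_s,
\end{equation}
where
\[
\beta_s^+=\frac{(\lambda_n-\lambda_s)(s+j-2)}{2s+j-2},\qquad\beta_s^-=\frac{(\lambda_n-\lambda_{s-1})\,s}{2s+j-2}.
\]
\end{lem}
\begin{proof}
Let $X_1,\dots,X_j$ be the infinitesimal rotations in the planes spanned by $p$ and the vectors of an orthonormal basis of $p^\perp$. They map $V_s$ into $V_{s-1}\oplus V_{s+1}$. For a unit $f\in V_s$, let $\beta_s^\pm$ be the sum over $i$ of the squared norms of the components of $X_if$ in $V_{s\pm1}$. By Schur's lemma it does not depend on $f$.

Comparing the Casimir operators of $\Or(j+1)$ and $\Or(j)$ gives $\beta_s^++\beta_s^-=\lambda_n-s(s+j-2)$. Skew-symmetry gives $\beta_s^+\dim V_s=\beta^-_{s+1}\dim V_{s+1}$. Starting from $\beta_0^-=0$, these relations yield the stated values.

Since $[X_i,T_f]=T_{X_if}$, we have $\sum_i[X_i,[X_i,T_p]]=-\lambda_nT_p$. Evaluating the quadratic forms of both sides on $V_s$ gives \eqref{eq:rec}, also for $s=0$. Finally, $\tau_0=1$ by the normalization of $T$, and the case $s=0$ gives $\tau_1=\frac12$.
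\end{proof}

\begin{lem}\label{lem:spec}
Let $j\ge3$. Then $\tau_{s_n}\to0$ whenever $s_n\to\infty$. There is $\delta\in\left]0,\frac12\right[$ such that $|\tau_s|\le\frac12-\delta$ for all $s\ge2$ and all large $n$.
\end{lem}
\begin{proof}
Put $x_s=1-\lambda_n/(2\beta_s^++2\beta_s^-)$. Then \eqref{eq:rec} reads
\[
\tau_{s+1}-x_s\tau_s=-(\beta_s^-/\beta_s^+)(\tau_{s-1}-x_s\tau_s).
\]
For large $n$ and $s\le n/4$, we have $\beta_s^-\le\beta_s^+$, and $x_s$ decreases within $[0,\frac12]$. In this range, $E_s=(1-x_s^2)\tau_s^2+(\tau_{s+1}-x_s\tau_s)^2$ therefore satisfies
\[
E_s\le E_{s-1}+2(x_{s-1}-x_s)\tau_{s-1}\tau_s\le\big(1+2(x_{s-1}-x_s)\big)E_{s-1}.
\]
Hence $\frac34\tau_s^2\le E_s\le3E_{s'}$ for $s'\le s\le n/4$.

For fixed $s$, \eqref{eq:rec} tends to the Gegenbauer recurrence, so
\[
\tau_s\longrightarrow\tau_s^\infty=C_s^{(j-2)/2}(\tfrac12)\big/C_s^{(j-2)/2}(1).
\]
Since $\tau_s^\infty\to0$ as $s\to\infty$, the first claim holds when $s_n\le n/4$.

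If $n/4<s_n\le n$, note that $\sum_{s\ge n/8}\tau_s^2$ is bounded, by \eqref{eq:HS} and $\dim V_s\ge s$. Pass to a subsequence such that $s_n/n\to x$ and $\tau_{s_n+l}\to y_l$ for all $l\in\mathbb Z$. Then $y\in\ell^2(\mathbb Z)$ and $(1-x^2)(y_{l+1}+y_{l-1})=(1-2x^2)y_l$. Taking Fourier series shows that $y=0$. This proves the first claim.

For the second claim it now suffices to show that $\sup_{s\ge2}|\tau^\infty_s|<\frac12$. In the limit recurrence $x_s=\frac12$, so $E_s$ is nonincreasing. Moreover,
\[
\tau_2^\infty=\frac{j-4}{4(j-1)},\qquad\tau_3^\infty-\frac{\tau_2^\infty}2=-\frac3{4(j-1)}.
\]
Thus $\frac34(\tau^\infty_s)^2\le E_2<\frac3{64}+\frac9{64}=\frac34\cdot\frac14$ for $s\ge2$.
\end{proof}

For $j\ge3$ put $\epsilon=D^{-1/2}$, so that $n=O(1/\epsilon)$. Lemma~\ref{lem:spec} and \eqref{eq:HS} give $\|T_p\|=1$ and $\tr T_p^4=o(n)$.

\begin{lem}\label{lem:norm}
Let $j\ge3$.
\begin{itemize}
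\item[(a)] The bilinear map $T$ has norm $o(\epsilon^{-1/2})$.
\item[(b)] The gradient of $q\mapsto|T(e_p,e_q)|^2$ has $L^2$-norm $o(n\epsilon)$.
\end{itemize}
\end{lem}
\begin{proof}
(a) For $j\ge4$ this follows from \eqref{eq:HS}. For $j=3$, identify $\Sp^3$ with $\mathrm{SU}(2)$. By means of normalized matrix coefficients, identify $\Hn$ with $W\otimes W$, where $W$ is the real irreducible representation of dimension $n+1$. Let $w_i$ be an orthonormal basis of $W$, let $\omega$ be a unit vector spanning the invariant line of $W^{\otimes3}$, and put $B_i=\sqrt{n+1}\,\omega(w_i,\cdot,\cdot)$.

Integration over the group projects $W^{\otimes3}$ onto $\R\omega$. For $p$ the identity, $e_p$ is the character of $W$ and $\int e_p^3=1$. Hence
\[
T_{w_i\otimes w_l}=\sqrt{n+1}\,B_i\otimes B_l,\qquad T_p=\textstyle\sum_iB_i\otimes B_i.
\]
Consider the map $\mathcal R(B)=\sum_{i,l}T_{w_i\otimes w_l}BT_{w_i\otimes w_l}^t$ on $\mathrm{End}\,\Hn=\mathrm{End}\,W\otimes\mathrm{End}\,W$. It equals $(n+1)T_p\otimes T_p$, so it has eigenvalues $(n+1)\tau_s\tau_{s'}$. Also $\mathcal R(f\otimes f)=T_f^2$.

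The summands with $s,s'<S$ form an $\mathrm{SO}(4)$-invariant subspace of dimension $S^4$. For an orthonormal basis $A_i$ of it, Schur's lemma gives $\sum A_i^tA_i=S^4I/D$. So, for unit $f$, the component of $f\otimes f$ in this subspace has norm at most $S^2\epsilon$. Therefore
\[
\|T_f\|^2\le\|\mathcal R(f\otimes f)\|_{\mathrm{HS}}\le(n+1)\Big(S^2\epsilon+\sup_{s\ge S}|\tau_s|\Big),
\]
which is $o(n)$ for $S=\lceil\log n\rceil$.

(b) The inner product of this function with $Y\in\mathcal H_\ell$ is $\tr(T_p^2\,\Pi Y\Pi)/D$. By \eqref{eq:FH} and Bessel's inequality, the squared norm of its gradient is at most $\max_\ell(\lambda_\ell c_\ell)\tr T_p^4$. By \eqref{eq:Dougall}, the maximum is $O(n\epsilon^2)$.
\end{proof}

\subsection{Even degree: sums of zonal harmonics}
\begin{prop}\label{prop:even}
Fix $j\ge3$ and $N\ge j+1$. For large even $n$ there are at least $c\,n^{jN-\dim\Or(j+1)}$ orbits of persistent points with stabilizer $\{\pm I\}$.
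\end{prop}
\begin{proof}
For a configuration $P=(p_1,\dots,p_N)\in(\Sp^j)^N$, let $d_{ab}$ be the distance from $p_a$ to $p_b$. Write $e_a=e_{p_a}$, $T_a=T_{p_a}$, and
\[
\zeta_P=\sum_ae_a,\qquad R_{ab}=T(e_a,e_b),\qquad R=2\sum_{a<b}R_{ab}=-\nabla\Psi_0(\zeta_P).
\]
Fix a closed ball $\mathcal U$ of configurations on which $p_1,\dots,p_{j+1}$ are linearly independent and the numbers $|p_a\cdot p_b|$, $a<b$, are distinct and lie in $\left]0,1\right[$. For $P\in\mathcal U$, only $\pm I$ preserve the set $\{\pm p_a\}$. Put
\[
\mathcal B(P)=\big\{P':(n+\nu)\,|d_{ab}(P')-d_{ab}(P)|\le1\text{ for all }a<b\big\}.
\]
A spanning configuration is locally a smooth function of its Gram matrix, up to $\Or(j+1)$. So each $P'\in\mathcal B(P)$ can be moved by $\Or(j+1)$ to within $C/n$ of $P$.

\emph{Step 1: configurations in phase.} We use two classical estimates \cite[\S\S7.33, 8.21]{Sz}. First, $|P_n(\cos d)|\le C(n\sin d)^{-\nu}$. Second, uniformly on compact subsets of $\left]0,\pi\right[$,
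\begin{equation}\label{eq:Darboux}
P_n(\cos d)=\kappa_n(\sin d)^{-\nu}\big[\cos\big((n+\nu)d-\nu\pi/2\big)+o(1)\big],\qquad0<\kappa_n\asymp\epsilon.
\end{equation}
Say that $P\in\mathcal U$ is \emph{in phase} if all the numbers $(n+\nu)d_{ab}-\nu\pi/2$ lie within $\eta$ of $2\pi\mathbb Z$. Let $P$ be in phase, and let $P'\in\mathcal B(P)$ satisfy one of the defining inequalities with equality. At $P$ all the cosines in \eqref{eq:Darboux} are at least $\cos\eta$, while at $P'$ one of them is at most $\cos(1-\eta)$. Hence, for a small fixed $\eta>0$,
\begin{equation}\label{eq:barrier}
\sum_{a<b}P_n(p_a\cdot p_b)-\sum_{a<b}P_n(p'_a\cdot p'_b)\ge c\,\epsilon.
\end{equation}

A nontrivial integer combination of the $d_{ab}$ is analytic on the connected set where $p_a\ne\pm p_b$ for all $a\ne b$. It is not constant, because it fails to be differentiable where just one pair with nonzero coefficient collides. So its gradient is nonzero almost everywhere, and its distribution on $\mathcal U$ is absolutely continuous. By the Riemann--Lebesgue lemma and Weyl's criterion, the phases become jointly equidistributed modulo $2\pi$. The configurations in phase thus have measure at least some $2\mu>0$ for large $n$.

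\emph{Step 2: typical configurations.} By Schur's lemma, the averages over $p$ of $e_p\otimes e_p$ and $T_p^2$ are $I/D$ and $(\tr T_p^2)I/D$. Let $\mathbb E$ denote the average over $(\Sp^j)^N$. For distinct $a,b,c$ we get
\begin{gather*}
\mathbb E|R_{ab}|^2=\tr T_p^2/D=O(\epsilon),\qquad\mathbb E|T_aR_{ab}|^2=\tr T_p^4/D=o(\epsilon),\\
\mathbb E|T_cR_{ab}|^2=O(\epsilon^2),\qquad\mathbb E\langle R_{ab},e_c\rangle^2=O(\epsilon^3).
\end{gather*}
For two different pairs $\{a,b\}$ and $\{c,d\}$, say with $d\notin\{a,b\}$, it follows that $\mathbb E\langle R_{ab},R_{cd}\rangle^2=\epsilon^2\,\mathbb E|T_cR_{ab}|^2=o(\epsilon^3)$. If $\Pi_a$ is the projection onto $\bigoplus_{s\le\log n}V_s(p_a)$, then $\|T_a-T_a\Pi_a\|\to0$ and $\mathbb E\|\Pi_a\Pi_b\|^2_{\mathrm{HS}}=(\operatorname{rank}\Pi_a)^2/D\to0$.

All the quantities whose squares are averaged here are Hilbert space valued polynomials of degree $O(n)$ in $P$. So are the derivatives of $|R_{ab}|^2$ along Killing fields. For such a polynomial $f$, the Sobolev inequality at scale $1/n$ and the bounds $\|\nabla^lf\|_{L^2}\le C_ln^l\|f\|_{L^2}$ give
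\[
\mathbb E\sup_{\operatorname{dist}(P',P)\le C/n}|f(P')|^2\le C'\,\mathbb E|f|^2.
\]
Apply Chebyshev's inequality and Lemma~\ref{lem:norm}(b). We obtain a set $\mathcal G$ of configurations in phase, of measure at least $\mu$, with the following property. Uniformly for $P\in\mathcal G$, at every $P'\in\mathcal B(P)$ and for distinct $a,b,c$,
\begin{equation}\label{eq:good}
\begin{gathered}
|R|=O(\sqrt\epsilon),\qquad|T_aR|=o(\sqrt\epsilon),\qquad\|T_aT_b\|=o(1),\\
\langle R_{ab},e_c\rangle=o(\epsilon),\qquad|R(P')|^2-|R(P)|^2=o(\epsilon).
\end{gathered}
\end{equation}

\emph{Step 3: reduction.} Let $P\in\mathcal G$ and $P'\in\mathcal B(P)$. The differential of $P'\mapsto\zeta_{P'}$ has image $Z=\sum_aV_1(p'_a)$. The summands are almost orthogonal, by \eqref{eq:good} and $\tau_1=\frac12$. Let $\Pi_Z$ be the projection onto $Z$. The Hessian of $\Psi_0$ at $\zeta_{P'}$ is $I-2S$, where $S=\sum T_a$.

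Take a continuous function $\chi$ that equals $1$ at $\frac12$ and vanishes outside $\left]\frac12-\delta,\frac12+\delta\right[$. By Lemma~\ref{lem:spec}, $\chi(T_a)$ is the projection onto $V_1(p'_a)$. Approximating $\chi$ by polynomials without constant term, we find
\[
\chi(S)=\textstyle\sum_a\chi(T_a)+o(1)=\Pi_Z+o(1).
\]
The function $(1-2x)^2+\chi(x)^2$ is bounded away from zero, and $(I-2S)\Pi_Z=o(1)$. So the compression of $I-2S$ to $Z^\perp$ has a uniformly bounded inverse.

By Lemma~\ref{lem:norm}(a) and the contraction principle, the condition
\[
\nabla\Psi_0(\zeta_{P'}+w)=(I-2S)w-R-T(w,w)\in Z
\]
has a unique solution $w\in Z^\perp$ in a ball of radius $C\sqrt\epsilon$, and $w$ is smooth in $P'$. By \eqref{eq:good}, $SR$ and $\Pi_ZR$ are $o(\sqrt\epsilon)$, so $w=R+o(\sqrt\epsilon)$. Expanding $\Psi_0$ and using \eqref{eq:good} again, we get
\begin{equation}\label{eq:energy}
\begin{aligned}
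\Psi_0(\zeta_{P'}+w)&=\Psi_0(\zeta_{P'})-\tfrac12|R(P')|^2+o(\epsilon)\\
&=\tfrac N6-\tfrac12|R(P)|^2-\textstyle\sum_{a<b}P_n(p_a'\cdot p_b')+o(\epsilon).
\end{aligned}
\end{equation}

For fixed $n$ and small $t$, the implicit function theorem gives a solution $w_t$ of the same condition for $\Psi_t$, which is $C^1$-close to $w$ on the compact set $\mathcal B(P)$. By \eqref{eq:barrier} and \eqref{eq:energy}, the function $P'\mapsto\Psi_t(\zeta_{P'}+w_t)$ has an interior minimum on $\mathcal B(P)$.

This minimum gives a critical point of $\Psi_t$. Indeed, along a unit speed variation of $P'$, the derivative $\dot\zeta_{P'}\in Z$ has norm at least $cn$, while $\Pi_Z\dot w_t=-\dot\Pi_Zw_t=O(n\sqrt\epsilon)$. So the vectors $\dot\zeta_{P'}+\dot w_t$ project onto $Z$. The gradient lies in $Z$ and is orthogonal to all of them, hence it vanishes.

Letting $t\to0$, we obtain a persistent point $\zeta(P)=\zeta_{P'}+o(1)$. After a rotation, $P'$ lies within $C/n$ of $P$.

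\emph{Step 4: counting.} Suppose that $\zeta(\tilde P)=\gamma\,\zeta(P)$ with $\gamma\in\Or(j+1)$. Take the inner product with $e_{\tilde p'_a}$ and use the decay of $P_n$. It follows that each $\tilde p_a$ lies within $C/n$ of some $\pm\gamma p_b$. So one orbit of persistent points accounts for a subset of $\mathcal G$ of measure $O(n^{\dim\Or(j+1)-jN})$. Since $\mathcal G$ has measure at least $\mu$, the count follows.

Taking $\tilde P=P$ shows that the stabilizer of $\zeta(P)$ lies within $o(1)$ of $\{\pm I\}$. A Lie group has no small subgroups, so the stabilizer equals $\{\pm I\}$.
\end{proof}

\subsection{The case $j=2$ and conclusion}
\begin{proof}[Proof of Theorem A]
Suppose that a subgroup of $\Or(j+1)$ fixes exactly one line of $\Hn$. Then $\lambda_n$ is a simple eigenvalue on the invariant functions, and the linearized operator is $-\Delta-\lambda$. The Crandall--Rabinowitz theorem \cite{CR} gives an analytic curve of solutions tangent to that line. By Lemma~\ref{lem:cong} it is a branch, and lines in different $\Or(j+1)$-orbits give distinct branches. The subgroup $\Or(j)$ gives $\mathfrak b_n\ge1$, and Proposition~\ref{prop:sym} completes (a).

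Part (c) follows from Lemma~\ref{lem:branch} and Propositions~\ref{prop:odd} and~\ref{prop:even}, since $N$ is arbitrary.

For (b), let $j=2$ and $\max\{5,n/2\}<l\le n$. Let $G_l$ be generated by the rotation of order $l$ about $p$ and a reflection fixing $p$. Its fixed space in $\Hn$ is spanned by $e_p$ and a unit $f_l\in V_l(p)$. If $y\ne0$, the rotations that fix $xe_p+yf_l$ form a cyclic or dihedral group in which the largest order of an element is $l$. So different values of $l$ give different orbits.

If $n$ and $l$ are odd, the reflection in $p^\perp$ fixes $f_l$ and reverses $e_p$. Adding it to $G_l$ leaves one fixed line. This gives $n/4-O(1)$ distinct branches.

If $n$ is even, then
\[
\Psi_0(xe_p+yf_l)=\tfrac12(x^2+y^2)-\tfrac13x^3-\tau_lxy^2.
\]
When $\tau_l<0$, this has a critical point with $x=1/(2\tau_l)$ and $y^2=(x-x^2)/\tau_l>0$. The Hessian determinant there is $-4\tau_l^2y^2\ne0$, so the point is persistent.

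For large $n$ and $3n/4\le s<n$, the coefficient $\lambda_n/2-s^2$ on the right of \eqref{eq:rec} is negative. If $\tau_{s-1},\tau_s,\tau_{s+1}$ were all nonnegative, they would all vanish, and the recurrence would force $\tau_0=0$. So $\tau_l<0$ for at least $n/12-O(1)$ of our values of $l$, and Lemma~\ref{lem:branch} gives (b).
\end{proof}

\section{CMC tori with prescribed mean curvature}\label{sec:ode}

\subsection{Profile curves}
Let $J+K=m$ with $J,K\ge1$, and let $h>0$. Define $a$, $A$, $g$ by \eqref{eq:aAg} with $(J,K)$ in place of $(j,k)$, and define $u_0$ by $g(u_0)=h$. A curve $(u,\theta)$ generates the hypersurface
\[
\big\{(\cos u\sin\theta\cdot p,\ \cos u\cos\theta,\ \sin u\cdot q):p\in\Sp^{J-1},\ q\in\Sp^K\big\}.
\]
Parametrize the curve by arc length for the metric $\mathrm du^2+\cos^2u\,\mathrm d\theta^2$. Let $\psi$ be its angle with $\partial_\theta$, and take the unit normal $\vec n=\cos\psi\,\partial_u-\sin\psi\sec u\,\partial_\theta$. The principal curvature along the curve is $\kappa=-\psi'-\tan u\cos\psi$, and the one along $\Sp^K$ is $\cos\psi\cot u$. The CMC equation is
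\begin{equation}\label{eq:ode}
u'=\sin\psi,\qquad\theta'=\frac{\cos\psi}{\cos u},\qquad
\psi'=g(u)\cos\psi-(J-1)\frac{\cot\theta}{\cos u}\sin\psi-h.
\end{equation}
The Delaunay flux $E=a(u)\cos\psi-hA(u)$ satisfies
\begin{equation}\label{eq:E}
E'=(J-1)\,a(u)\,\frac{\cot\theta}{\cos u}\,\sin^2\psi\ge0\qquad\text{for }0<\theta\le\pi/2.
\end{equation}
Where $\cos\psi>0$ we can use $\theta$ as variable, and then
\begin{equation}\label{eq:graph}
u_\theta=\cos u\tan\psi,\qquad(\sin^{J-1}\theta\,\sin\psi)_\theta=\sin^{J-1}\theta\,\cos u\,(g\cos\psi-h).
\end{equation}
A solution with $\psi=0$ at $\theta=\pi/2$ continues by the reflection $\theta\mapsto\pi-\theta$. Only the solution $u\equiv u_0$ passes through a point with $u=u_0$ and $\psi=0$.

\begin{lem}\label{lem:ivp}
For $\theta_0,b\in\left]0,\pi/2\right[$ there are unique solutions $(u,\theta,\psi)$ issuing from $(0,\theta_0,\pi/2)$ and from $(b,0,0)$. They depend smoothly on $\theta_0$ and $b$, and they generate hypersurfaces that are smooth at the initial orbit.
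\end{lem}
\begin{proof}
In the first case use $u$ as variable. By \eqref{eq:E}, the problem is equivalent to
\[
\cos\psi=\frac1{a(u)}\int_0^ua\Big(h+(J-1)\frac{\cot\theta\sin\psi}{\cos u}\Big)\mathrm du,\qquad
\theta=\theta_0+\int_0^u\frac{\cot\psi}{\cos u}\,\mathrm du.
\]
Since $A(u)/a(u)\le u$ near $0$, this is a contraction for the continuous pair $(\cos\psi,\theta)$ on a short interval, and it depends smoothly on $\theta_0$. In the second case, integrate \eqref{eq:graph} from $0$ and argue in the same way with $(\sin\psi,u)$.

The integral equations show that $\cos\psi/u$, respectively $\sin\psi/\theta$, extends continuously to $0$, with smooth dependence on the parameter. So the hypersurface is locally the graph of a radial $C^2$ function, and it is smooth by elliptic regularity.
\end{proof}

\subsection{Large mean curvature}
Here we take $(J,K)=(j+1,k-1)$ and consider the solution issuing from $(0,\theta_0,\pi/2)$.

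By \eqref{eq:E}, $E$ becomes positive at once and does not decrease. As $a(u)\cos\psi\ge E$, the solution is a graph with $0<u<\pi/2$ over all of $\left]\theta_0,\pi/2\right]$. Since $A(u)\ge a(u)\tan u/k$, the inequality $E>0$ also gives
\begin{equation}\label{eq:height}
h\tan u<k\cos\psi.
\end{equation}
Put $\eta=4(\tan u-\tan u_0)$, and let $\varphi$ be a continuous argument of the nonzero complex number $\eta-i\sin\psi$. Its initial value can be taken in $\left]-\pi,-\pi/2\right[$, and it does not depend on $\theta_0$.

\begin{prop}\label{prop:rot}
If $h\ge6k\sqrt{j+4}$, then on $\left]\theta_0,\pi/2\right]$
\[
\varphi_\theta\ge\frac{h^2}{9k^2}\cos^2\varphi+\sin^2\varphi-j\cot\theta\sin\varphi\cos\varphi.
\]
\end{prop}
\begin{proof}
The zeros of $\eta$ are isolated, so we may assume $\eta\ne0$. Put $c=\cos\psi$ and $R=\sin\psi/\eta=-\tan\varphi$. By \eqref{eq:graph},
\[
\Theta:=-\big(R_\theta+j\cot\theta\,R+R^2\big)=\frac{\cos u\,(h-gc)}\eta+\Big(\frac4{c\cos u}-1\Big)\frac{1-c^2}{\eta^2}.
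\]
The claim is that $\Theta\ge h^2/(9k^2)$.

Set $\rho=\tan u_0$, $y=\tan u/\rho$ and $\beta=h\rho=k-1-(j+1)\rho^2$. Both $\rho$ and $\tan u$ are less than $k/h$. So the hypothesis and \eqref{eq:height} give
\[
\cos u>\tfrac12,\qquad\tfrac{35}{36}<\beta<k,\qquad k-\beta<\tfrac{37}{36},\qquad c/y>\beta/k.
\]
The number $h/y-g=(j+1)\rho(y^2-1)/y$ has the sign of $y-1$. Also $(1-c^2)/c\ge2(1-c)$. Therefore
\[
\rho^2\Theta\ge\frac{\beta\cos u}4\cdot\frac{y-c}{y(y-1)}+\frac38\cdot\frac{1-c}{(1-y)^2}.
\]
It suffices to bound the right side below by $\beta^2/(9k^2)$, which is less than $\frac19$.
\begin{itemize}
\item If $y>1$, the first term is at least $\beta/(8y)\ge\beta^2/(8k)$.
\item If $y<1$ and $c\ge y$, the sum is at least $\frac\beta8\cdot\frac{c-y}{1-y}+\frac38\cdot\frac{1-c}{1-y}$. This is a convex combination of $\frac\beta8$ and $\frac38$, so it exceeds $\frac19$.
\item If $c<y<1$, then $\beta(1-c/y)<\beta(1-\beta/k)<\frac{37}{36}$. So the sum is at least $\frac1{1-y}\big(\frac38-\frac{37}{144}\big)\ge\frac{17}{144}>\frac19$.\qedhere
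\end{itemize}
\end{proof}

\subsection{Small mean curvature}
Here we take $(J,K)=(j,k)$ and define $b_*\in\left]u_0,\pi/2\right[$ by $h=m\cot b_*$. The solution issuing from $(b_*,0,0)$ is the round sphere $\cos u\cos\theta=\cos b_*$. For $u_0<b<b_*$, the solution issuing from $(b,0,0)$ has $\psi<0$ for small $\theta>0$, by \eqref{eq:graph}.

\begin{prop}\label{prop:mono}
For $u_0<b<b_*$, this solution stays in the region $u>0$, $-\pi/2<\psi\le0$ up to and including a first point where $\psi$ returns to $0$ or $\theta=\pi/2$.
\end{prop}
\begin{proof}
Consider the maximal arc on which $u>0$, $-\pi/2<\psi<0$ and $\theta<\pi/2$. It has finite length, because $u$ and $\theta$ are monotone. Let $z=\cos u\cos\theta$, and let $\xi$ be the corresponding component of $\vec n$. On this arc,
\[
\xi=-\sin u\cos\theta\cos\psi+\sin\theta\sin\psi<0,\qquad z'=-\sin u\cos\theta\sin\psi-\sin\theta\cos\psi.
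\]
With $S$ the shape operator, we have $\Delta z=-mz-h\xi$ and $\Delta\xi=-\|S\|^2\xi-hz$ on the hypersurface. Moreover $\xi'=\kappa z'$. Let $\omega=(\cos u\sin\theta)^{j-1}\sin^ku$. Computing $\Delta(hz-m\xi)$, we find that
\[
\mathcal W=\omega\,(h-m\kappa)\,z'\qquad\text{satisfies}\qquad\mathcal W'=\omega\,(m\|S\|^2-h^2)\,\xi\le0.
\]
At the initial point $\mathcal W=0$ and $h=j\kappa+k\cot b$, with $\cot b>h/m$. So $h-m\kappa>0$ there, and the point is not umbilical. It follows that $\mathcal W$ becomes negative at once and stays negative. In particular $z'$ never vanishes, and $z'<0$.

The arc cannot end at a point with $u>0$ and $\psi=-\pi/2$, because $z'\ge0$ there. Suppose that it ends with $u\to0$. Then $E\to0$, so $E\le0$ by \eqref{eq:E}, and $\cos\psi\le hA/a=O(u)$. By \eqref{eq:ode}, $\kappa$ stays bounded, and hence $\mathcal W\to0$. This is impossible, since $\mathcal W$ is negative and nonincreasing.
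\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem B]
(a) Take $(J,K)=(j+1,k-1)$ and put $\Lambda=2N(2N+j)$. By hypothesis $h^2/(9k^2)\ge\Lambda\ge4(j+4)$, so Proposition~\ref{prop:rot} applies.

Let $G(\theta)$ be the zonal harmonic of degree $2N$ on $\Sp^{j+1}$ with $G(0)=1$, and let $\chi$ be the argument of $G-iG_\theta$ with $\chi(0)=0$. Then
\[
\chi_\theta=\Lambda\cos^2\chi+\sin^2\chi-j\cot\theta\sin\chi\cos\chi.
\]
Since $G$ has $N$ zeros in $\left]0,\pi/2\right[$ and $G_\theta(\pi/2)=0$, we have $\chi(\pi/2)=N\pi$. For small $\theta_0$ we have $\varphi>\chi-\pi$ at $\theta_0$, and comparison gives $\varphi(\pi/2)\ge(N-1)\pi$.

On the other hand, the Clifford torus $C_r$ with mean curvature $H$ is the solution $\cos u\sin\theta=r$, which issues from $\theta_0=\arcsin r$. Along it $\psi>0$ for $\theta<\pi/2$, so $\varphi(\pi/2)\le0$. By continuity, some $\theta_0$ gives $\varphi(\pi/2)=(N-1)\pi$, and hence $\psi(\pi/2)=0$.

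By reflection we obtain a graph over $[\theta_0,\pi-\theta_0]$ that is positive in the interior and meets $u=0$ orthogonally at both ends. The points $(\theta,uq)$, $q\in\Sp^{k-1}$, form a smooth $k$-sphere of revolution. The hypersurface is therefore an embedded $\Sp^j\times\Sp^k$. By Proposition~\ref{prop:rot}, $\varphi$ crosses the multiples of $\pi$ transversally and upwards. So $u$ has exactly $2N-1$ interior critical points, all nondegenerate. Of these, $N$ are maxima, and they are the bulges.

The principal curvature $\cos\psi\cot u$ takes different values at consecutive critical points. So the hypersurface is not homogeneous, and in particular it is not a Clifford torus. The identity component of its symmetry group must then have the same orbits on it as $\mathrm{SO}(j+1)\times\mathrm{SO}(k)$, which already acts with cohomogeneity one. The two singular orbits span the great sphere $u=0$, and $u$ is the distance from that sphere. Thus $N$ is a congruence invariant.

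Since $\sqrt{2N(2N+j)}\le2N+j/2$, every integer $N$ with $2\le N\le\frac h{6k}-\frac j4$ occurs. This gives the bound on $\mathfrak N(H)$.

(b) Take $(J,K)=(j,k)$. Call $b\in\left]u_0,b_*\right[$ of \emph{type I} if the arc of Proposition~\ref{prop:mono} ends with $\theta=\pi/2$ and $\psi<0$. Call it of \emph{type II} if the arc ends with $\psi=0$ and $\theta<\pi/2$. In the second case $\psi'=g(u)-h\ne0$ at the endpoint, so both types are open conditions.

Values of $b$ near $u_0$ are of type I. Indeed, $f=\partial u/\partial b$ at $b=u_0$ is the regular solution of
\[
f_{\theta\theta}+(j-1)\cot\theta\,f_\theta+\lambda f=0,\qquad f(0)=1,\qquad\lambda=j+k\cot^2u_0.
\]
The hypothesis on $h$ means exactly that $\lambda<2(j+1)$. The differentiated equation with $\lambda=2(j+1)$ is solved by $\sin\theta\cos\theta$. Sturm comparison with this solution gives $f_\theta/\theta<0$ on $[0,\pi/2]$. The assertion follows from the smooth dependence of $\sin\psi/\theta$ on $b$.

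Values of $b$ near $b_*$ are not of type I. Otherwise, take a sequence of type I tending to $b_*$. Over compact subsets of $\left[0,b_*\right[$ the solutions converge to the round sphere, which reaches $u=0$ at $\theta=b_*$. They are decreasing, so $u\to0$ uniformly on $[b_*,\pi/2]$. By the first equation of \eqref{eq:graph}, $\tan\psi\to0$ in $L^1$ on this interval, while $g(u)\to\infty$ uniformly. Integrate the second equation of \eqref{eq:graph} over the interval. The left side stays bounded and the right side tends to infinity, a contradiction.

Since $\left]u_0,b_*\right[$ is connected, some $b$ is of neither type. Its arc ends with $\psi=0$ at $\theta=\pi/2$. By reflection we obtain a smooth nonconstant function $u:\Sp^j\to\left]0,\pi/2\right[$ whose graph is a CMC torus with the stated symmetry. The principal curvature $\cos\psi\cot u$ takes different values at $\theta=0$ and $\theta=\pi/2$, so this is not a Clifford torus.
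\end{proof}

\end{document}
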